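\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Coboundaries by reordering orbits]{Solving the Coboundary Equation by Reordering the Orbits of an Ergodic Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams and Rosenblatt proved that when $f\in L^p$ has mean zero, $1\le p\le\infty$, the equation
\[
f=g-g\circ T
\]
can be solved with $T$ ergodic, invertible and measure preserving, and with $g\in L^{p-1}$. We give a short proof which uses only Poincar\'e recurrence, the pigeonhole principle and a greedy ordering of finite sums. It starts from an arbitrary ergodic transformation and changes the order of the points on each orbit. Consequently, the orbits of $T$ may be prescribed in advance.

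We also give brief proofs of two companion theorems of the same authors:
\begin{itemize}
\item for generic mean-zero $f\in L^p$, $p<\infty$, the exponent $p-1$ cannot be raised;
\item a measurable $f$ admits a solution with $g$ measurable exactly when $f^+$ and $f^-$ have the same integral, finite or not.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper is about the coboundary equation
\begin{equation}\label{cob}
f=g-g\circ T
\end{equation}
in the case where only the function $f$ is given. Both the transformation $T$ and the transfer function $g$ are to be found.

Throughout, $(X,\B,\mu)$ is isomorphic to the unit interval with Lebesgue measure, and $\E$ denotes the set of its ergodic invertible measure preserving transformations. Functions are real-valued, $L^0$ is the space of measurable functions, and $L^p_0$ consists of the functions in $L^p$ with integral zero. We put $f^{\pm}=\max(\pm f,0)$ and $\infty-1=\infty$. Our main purpose is a simple proof of the following result.

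\begin{thm}[Existence]\label{pos-thm}
For every $1\le p\le\infty$ and every $f\in L^p_0$, equation \eqref{cob} holds a.e.\ for some $T\in\E$ and some $g\in L^{p-1}$.

Moreover, given any $S\in\E$, one can take $T$ to have the same orbits as $S$. If $p=\infty$ and $\eps>0$, one can arrange at the same time that $\|g\|_\infty\le\|f\|_\infty+\eps$.
\end{thm}

The first assertion is the main theorem of Adams and Rosenblatt \cite[Theorem 1.1]{AR}, and the bound for $p=\infty$ is also known. We have not found the assertion about orbits in the literature. It is the source of the simplification, because a transformation with the same orbits as $S$ is automatically measure preserving and ergodic. What remains is to put a countable set of real numbers in a good order, measurably.

The proof occupies Section~\ref{exist}, which is self-contained. The last two sections are not needed for it. They contain short proofs of two further results, namely Theorem 1.2 of \cite{AR} and the second part of Theorem 1.3 there.

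\begin{thm}[Sharpness of the exponent]\label{neg-thm}
Let $1\le p<\infty$. For all $f$ in a dense $G_\delta$ subset of $L^p_0$, equation \eqref{cob} has no solution with $T$ measure preserving and $g\in\bigcup_{q>p-1}L^q$.
\end{thm}

\begin{thm}[Measurable solutions]\label{meas-thm}
For $f\in L^0$, equation \eqref{cob} is solvable with $T\in\E$ and $g\in L^0$ if and only if $\int f^+d\mu=\int f^-d\mu$ in $[0,\infty]$.
\end{thm}

\section{Connections to Earlier Work}

\subsection{Bounded functions}
Kwapie\'n \cite{Kw} stated that every $f\in L^\infty_0$ is a coboundary, with bounded transfer function, for some measure preserving transformation. His argument has a gap for discontinuous $f$, which was filled by Ber, Borst and Sukochev \cite{BBS}. Their proof uses Lusin's theorem, Cantor sets that split in rational proportions, and a rearrangement lemma for matrices. It treats countably valued functions separately, and it does not assert ergodicity. Ergodic solutions were obtained by Adams and Rosenblatt \cite{AR17}, and for vector-valued $f$ by Ber, Borst, Borst and Sukochev \cite{BBBS}. We consider only real-valued functions.

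\subsection{Unbounded functions}
The closest work is \cite{AR}; our description and numbering follow its arXiv version of June 2019. There $T$ is built from towers. Step functions and functions with infinitely many values require different constructions, both based on Diophantine approximation. In the second, the maps between levels must then be refined so that sums along the tower are nearly constant. Ergodicity comes from making the towers approximate a generating sequence of partitions.

We keep three ideas from \cite{AR}: terms are stacked greedily, the stacking is iterated with summable errors, and large values of $f$ are cancelled against values of the other sign that stay away from zero. The tower constructions are replaced by Lemmas \ref{absorb} and \ref{small} below. These group the points of an orbit into finite sets of unrestricted size and shape, so no Diophantine approximation is needed and the distribution of $f$ plays no role.

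\subsection{Solutions in distribution}
It is easier to find identically distributed $g$ and $g'$ such that $g-g'$ has the same law as $f$; see \cite[Theorem 6]{MMWW} and \cite{Wh}. Such results do not provide an identity almost everywhere or an ergodic transformation.

\subsection{Standard tools}
Lemma~\ref{maximal} is a special case of the existence of maximal finite partial subequivalence relations \cite[Lemma 7.3]{KM}. Finite subequivalence relations are used to control averages of a function in \cite{MT}, for example; here we must control sums. Lemma~\ref{greedy} is the one-dimensional Steinitz lemma, which also appears in \cite{BBS}. Defining $T$ as the successor map of nested ordered finite sets is the idea behind Vershik's adic transformations \cite{Ve}. Lemma~\ref{trunc} is a known truncation argument; compare \cite{An,Si}. All of these are proved below.

\section{The Existence Theorem}\label{exist}

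The plan is to partition the orbits into larger and larger finite sets on which the sums of $f$ are smaller and smaller. Ordering these sets greedily then produces both $T$ and $g$.

\subsection{Tilings of Orbits}
Fix $S\in\E$, for instance an irrational rotation. ``Orbit'' means $S$-orbit. Every null set lies in an $S$-invariant null set, and we discard countably many such sets as we go. In particular each orbit is a copy of $\Z$, ordered from left to right. By ergodicity and Poincar\'e recurrence:
\begin{equation}\label{rec}
\begin{gathered}
\text{a set of positive measure is visited by a.e.\ orbit}\\
\text{infinitely often in both directions.}
\end{gathered}
\end{equation}

A \emph{block} is a nonempty finite subset of an orbit. For a finite set $C$ and a function $h$, write
\[
h[C]=\sum_{x\in C}h(x).
\]
The \emph{sum} of a block $C$ is $f[C]$, where $f$ is the function under discussion. A family $\F$ of blocks is \emph{measurable} if $\{x:\{S^kx:k\in K\}\in\F\}$ is measurable for each finite $K\subset\Z$. A \emph{packing} $\cP$ is a measurable family of disjoint blocks, called its \emph{tiles}. Their union is $\supp\cP$, and $\cP(x)$ is the tile containing $x$. A \emph{tiling} is a packing with support $X$. A \emph{coarsening} of $\cP$ is a packing with the same support whose tiles are unions of tiles of $\cP$. Whenever a choice has to be made simultaneously in many blocks, there will be finitely many options in each, and we take the lexicographically first. This keeps all our constructions measurable.

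Suppose that a measurable set $D$ consists of one point from each tile of a packing $\cP$, for instance the leftmost point. If $h$ is nonnegative or integrable on $\supp\cP$, then
\begin{equation}\label{sum}
\int_{\supp\cP}h\,d\mu=\int_D h[\cP(x)]\,d\mu(x).
\end{equation}
Indeed, let $D_K$ be the set of $x\in D$ with $\cP(x)=\{S^kx:k\in K\}$. The countably many sets $S^kD_K$, $k\in K$, partition $\supp\cP$, and $S$ preserves $\mu$.

Finally, choose sets $E_1\supset E_2\supset\cdots$ of positive measure with null intersection. Cutting each orbit just before every visit to $E_m$ gives, by \eqref{rec}, a tiling $\cQ_m$ by finite intervals. Discarding the orbits that meet $\bigcap_m E_m$, we have:
\begin{equation}\label{intervals}
\text{each block lies in one tile of $\cQ_m$ for all large $m$.}
\end{equation}

\begin{lem}\label{maximal}
Every measurable family $\F$ of blocks contains a packing which is maximal, in the sense that its support meets every member of $\F$.
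\end{lem}

\begin{proof}
For $m=1,2,\dots$ in turn, run through the subsets of each tile of $\cQ_m$ in lexicographic order. Accept a subset if it belongs to $\F$ and is disjoint from all sets accepted so far. By \eqref{intervals}, every member of $\F$ is examined at some stage.
\end{proof}

\subsection{Tiles with Small Sums}
The first lemma lets a tile with a large positive sum absorb negative tiles. We use it twice, once in the next lemma and once for the $L^{p-1}$ estimate.

\begin{lem}\label{absorb}
Let $c>0$, and let $\cP$ be a packing all of whose tiles have sum at least $-c$. Suppose $f$ is integrable on $\supp\cP$ and $\int_{\supp\cP}f\,d\mu\le0$. Then $\cP$ has a coarsening in which every tile is one of the following:
\begin{enumerate}
\item a tile of $\cP$ with sum in $[-c,c]$;
\item a \emph{cluster}, that is, a block with sum in $[0,c]$ made of one $\cP$-tile with sum greater than $c$ and some $\cP$-tiles with negative sums.
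\end{enumerate}
\end{lem}

\begin{proof}
Take a maximal packing by clusters, and let $Y$ be the part of $\supp\cP$ left uncovered. Clusters have nonnegative sums, so \eqref{sum} gives $\int_Yf\,d\mu\le0$. It suffices to show that the tiles in $Y$ with sum greater than $c$ cover a null set.

Suppose they do not. Then the tiles in $Y$ with negative sum also cover a set of positive measure, since otherwise \eqref{sum} would give $\int_Yf\,d\mu>0$. Hence so do the tiles in $Y$ with sum in $[-c,-\gamma]$, for some $\gamma>0$. By \eqref{rec}, some orbit contains infinitely many of these, as well as a tile in $Y$ with sum greater than $c$. Add the negative tiles to that tile one at a time, and stop when the total first drops to $c$ or below. The last step had size at most $c$, so we have formed a cluster inside $Y$. This contradicts maximality.
\end{proof}

\begin{lem}\label{small}
Let $\cP$ be a packing such that $f$ is integrable on $\supp\cP$ with integral zero. For every $\eps>0$, some coarsening of $\cP$ has all its sums in $[-\eps,\eps]$.
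\end{lem}

\begin{proof}
Take a maximal packing by blocks which are unions of $\cP$-tiles and have sum in $[-\eps,\eps]$. Call the uncovered $\cP$-tiles \emph{free}.

Suppose that the free tiles with positive sum and those with negative sum both cover sets of positive measure. By \eqref{rec}, for some $L$ there is an orbit containing infinitely many free tiles with sum in $(0,L]$ and infinitely many with sum in $[-L,0)$. Choose distinct tiles $C_1,C_2,\dots$ from these, taking a negative one when the running total is positive and a positive one otherwise. The totals $s_j=f[C_1]+\dots+f[C_j]$ stay in $[-L,L]$, so $|s_j-s_i|\le\eps$ for some $i<j$. Then the block $C_{i+1}\cup\dots\cup C_j$ contradicts maximality.

So, after discarding a null set and replacing $f$ by $-f$ if necessary, no free tile has negative sum. The maximal packing and the free tiles together form a coarsening of $\cP$ with all sums at least $-\eps$. Apply Lemma~\ref{absorb} to it with $c=\eps$.
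\end{proof}

\subsection{Reordering the Orbits}

\begin{lem}\label{greedy}
If finitely many real numbers and their total all lie in $[-c,c]$, then the numbers can be listed so that every partial sum lies in $[-c,c]$.
\end{lem}

\begin{proof}
As long as possible, append an unused number whose product with the current partial sum is $\le0$. Such a step stays in $[-c,c]$. When it is no longer possible, all unused numbers have the same sign, and the remaining partial sums move monotonically to the total.
\end{proof}

\begin{prop}\label{reorder}
Let $f\in L^1_0$, let $M,\eps>0$, and let $\cP_0$ be a tiling with all sums in $[-M,M]$. Put
\[
g_0(x)=-f[\{y\in\cP_0(x): y\text{ is to the left of }x\}].
\]
Then \eqref{cob} has a solution in which $T\in\E$ has the same orbits as $S$, and $g$ is measurable with $|g-g_0|\le M+\eps$. Each tile of $\cP_0$, read from left to right, is a segment of a $T$-orbit.
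\end{prop}

\begin{proof}
Let $\eps_0=M$ and $\eps_n=2^{-n}\min(\eps,M)$ for $n\ge1$.

\smallskip\noindent\emph{The tilings.}
Suppose $\cP_{n-1}$ has been defined. Form a tiling $\cR_m$ by merging those tiles of $\cP_{n-1}$ that are contained in a common tile of $\cQ_m$, leaving the others alone. Applying \eqref{intervals} to the block $\cP_{n-1}(x)\cup\cP_{n-1}(Sx)$ shows that $Sx\in\cR_m(x)$ for all large $m$. Fix $m$ with $\mu\{x:Sx\notin\cR_m(x)\}<2^{-n}$. By Lemma~\ref{small}, let $\cP_n$ be a coarsening of $\cR_m$ with all sums in $[-\eps_n,\eps_n]$.

Each $\cP_n$ coarsens $\cP_{n-1}$, and almost every $x$ satisfies $Sx\in\cP_n(x)$ for all large $n$. Discarding a null set of orbits, we obtain:
\begin{equation}\label{exhaust}
\text{any two points of an orbit share a tile of $\cP_n$ for all large $n$.}
\end{equation}

\noindent\emph{The order.}
Order each tile of $\cP_0$ from left to right. Suppose the tiles of $\cP_n$ have been ordered, and let $C\in\cP_{n+1}$. By Lemma~\ref{greedy}, we can list the $\cP_n$-tiles $C_1,\dots,C_r$ which make up $C$ so that
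\begin{equation}\label{partial}
\big|f[C_1]+\dots+f[C_j]\big|\le\eps_n\qquad(0\le j\le r).
\end{equation}
Order $C$ by concatenating the ordered sets $C_1,\dots,C_r$. Points that are consecutive at one stage remain consecutive at all later stages.

\smallskip\noindent\emph{The transformation.}
By \eqref{exhaust}, an orbit has at most one point $x$ which is last in $\cP_n(x)$ for every $n$. By \eqref{rec}, such points form a null set, and so do the points which are first for every $n$. Discard their orbits. Now every $x$ has an immediate successor and an immediate predecessor in $\cP_n(x)$, independent of $n$ once $n$ is large. Let $Tx$ be the successor.

Then $T$ is a bijection. It agrees with a power of $S$ on each piece of a countable measurable partition, so it preserves $\mu$. By \eqref{exhaust}, it has the same orbits as $S$. Hence it has the same invariant sets, and it is ergodic.

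\smallskip\noindent\emph{The transfer function.}
Define
\[
g_n(x)=-f[\{y\in\cP_n(x): y\text{ precedes }x\}].
\]
The difference $g_n(x)-g_{n+1}(x)$ is one of the partial sums in \eqref{partial}. So $g=\lim_n g_n$ exists, and $|g-g_0|\le\sum_{n\ge0}\eps_n\le M+\eps$. For large $n$, the point $Tx$ immediately follows $x$ in $\cP_n(x)$, and therefore $g_n(x)-g_n(Tx)=f(x)$. Letting $n\to\infty$ gives \eqref{cob}.
\end{proof}

\subsection{Proof of Theorem \ref{pos-thm}}
We may assume that $f$ is not zero a.e. If $p=\infty$, apply Proposition~\ref{reorder} to the tiling by single points, with $M=\|f\|_\infty$. Here $g_0=0$, so $\|g\|_\infty\le\|f\|_\infty+\eps$.

Let $p<\infty$. Since $f$ has mean zero, there is $\delta>0$ such that both of the sets $B_\pm=\{\delta\le\pm f\le1/\delta\}$ have positive measure. Choose $M\ge1/\delta$ so large that
\[
\int_{|f|>M}|f|\,d\mu\le\delta\min\big(\mu(B_+),\mu(B_-)\big),
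\]
and put $A_\pm=\{\pm f>M\}$. The sets $A_+\cup B_-$ and $A_-\cup B_+$ are disjoint, and
\[
\int_{A_+\cup B_-}f\,d\mu\le0,\qquad \int_{A_-\cup B_+}(-f)\,d\mu\le0 .
\]
Apply Lemma~\ref{absorb} with $c=M$ to $f$ and the single points of $A_+\cup B_-$, and again to $-f$ and the single points of $A_-\cup B_+$. Leave all other points as tiles by themselves. The result is a tiling $\cP_0$ with all sums in $[-M,M]$, and Proposition~\ref{reorder} gives a solution $T,g$ with $g-g_0$ bounded. This settles $p=1$. For $p>1$ it remains to show that $g_0\in L^{p-1}$.

On one-point tiles $g_0$ vanishes. Any other tile $C$ contains exactly one point $z$ with $|f(z)|>M$. At its other points, $f$ has the sign opposite to $f(z)$ and absolute value at least $\delta$, and these absolute values add up to at most $|f(z)|$. Hence $C$ has at most $1+|f(z)|/\delta$ points, and $|g_0|\le|f(z)|$ on $C$. By \eqref{sum} with $D=\{|f|>M\}$,
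\[
\int_X|g_0|^{p-1}d\mu\le\int_{|f|>M}\Big(1+\frac{|f|}{\delta}\Big)|f|^{p-1}d\mu<\infty .
\]
This proves the theorem. \qed

\section{Non-existence of $L^q$ Transfer Functions}\label{nonexist}

Theorem~\ref{neg-thm} follows from a single inequality for the tail of $g$. In this section $T$ is any measure preserving transformation, and $\tau_a(t)=\max(-a,\min(t,a))$.

\begin{lem}\label{trunc}
If $u\in L^0$ and $F=u-u\circ T$, then $\int F^+d\mu=\int F^-d\mu$.
\end{lem}

\begin{proof}
The function $F_n=\tau_n(u)-\tau_n(u\circ T)$ is bounded and has mean zero, so $\int F_n^+d\mu=\int F_n^-d\mu$. Also $F_n^\pm$ increases to $F^\pm$. Apply monotone convergence.
\end{proof}

\begin{lem}\label{tail}
If $f\in L^1$ and $g\in L^0$ satisfy \eqref{cob}, then for all $a,b>0$,
\[
\Delta_{a,b}(f):=\int(f-2a)^+d\mu-\int(f+b)^-d\mu\ \le\ 2b\,\mu\{|g|>a\}.
\]
\end{lem}

\begin{proof}
Let $\psi(t)=t-\tau_a(t)$ and $F=\psi(g)-\psi(g\circ T)$. Since $|\tau_a|\le a$, we have $F^+\ge(f-2a)^+$. Since $\psi$ is nondecreasing and $1$-Lipschitz, we have $F^-\le f^-\le b+(f+b)^-$. Finally, $F$ vanishes outside the set $\{|g|>a\}\cup\{|g\circ T|>a\}$, which has measure at most $2\mu\{|g|>a\}$. Now apply Lemma~\ref{trunc} to $u=\psi(g)$.
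\end{proof}

\begin{proof}[Proof of Theorem \ref{neg-thm}]
Let $\G_n$ be the set of $f\in L^p_0$ such that
\[
\Delta_{a,b}(f)>2b\,a^{1-p-1/n}\quad\text{for some $a>n$ and $b>0$.}
\]
Each $\Delta_{a,b}$ is continuous on $L^p$, so $\G_n$ is open.

To see that $\G_n$ is dense, take $f_0\in L^\infty_0$ and $0<\eta<1$, and put $b=\|f_0\|_\infty+4$. For $a>\max(b,n)$, choose a set $E$ of measure $\eta a^{-p}$ and let
\[
f=f_0+4a\big(1_E-\mu(E)\big).
\]
Then $f\in L^p_0$ and $\|f-f_0\|_p\le8\eta^{1/p}$. Also $f\ge-b$ a.e., and $f\ge3a$ a.e.\ on $E$. Thus $\Delta_{a,b}(f)\ge\eta a^{1-p}$, and $f\in\G_n$ once $a$ is large. Since $\eta$ is arbitrary and $L^\infty_0$ is dense in $L^p_0$, the set $\G_n$ is dense.

By Baire's theorem, $\bigcap_n\G_n$ is a dense $G_\delta$ set. If $f$ belongs to it and \eqref{cob} holds, Lemma~\ref{tail} gives numbers $a_n>n$ with $\mu\{|g|>a_n\}>a_n^{1-p-1/n}$. For $p-1<q<\infty$ it follows that
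\[
\int|g|^q d\mu\ \ge\ a_n^{\,q-(p-1)-1/n}\longrightarrow\infty .\qedhere
\]
\end{proof}

\section{Solutions for Non-integrable Functions}\label{meas}

\begin{proof}[Proof of Theorem \ref{meas-thm}]
Necessity is Lemma~\ref{trunc}. If the two integrals are equal and finite, Theorem~\ref{pos-thm} applies.

Suppose both are infinite. The measures $f^\pm d\mu$ are nonatomic, $\sigma$-finite and infinite, so $\{f\ne0\}$ can be partitioned into sets $X_1,X_2,\dots$ with $\int_{X_i}f^+d\mu=\int_{X_i}f^-d\mu=1$. Apply Lemma~\ref{small} with $\eps=1$ to the single points of each $X_i$, and tile $\{f=0\}$ by single points. This gives a tiling $\cP_0$ with all sums in $[-1,1]$.

Let $\bar f$ equal $f[C]$ at the leftmost point of each tile $C$, and zero elsewhere. Then $\bar f$ is bounded, and by \eqref{sum} it has integral zero on every $X_i$. Proposition~\ref{reorder}, applied to $\bar f$ and $\cP_0$, gives $T\in\E$ and $\bar g\in L^0$ with $\bar f=\bar g-\bar g\circ T$. Each tile of $\cP_0$ is a segment of a $T$-orbit on which $f-\bar f$ sums to zero. Therefore the function
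\[
u(x)=(\bar f-f)[\{y\in\cP_0(x): y\text{ is to the left of }x\}]
\]
satisfies $f-\bar f=u-u\circ T$, and $g=\bar g+u$ solves \eqref{cob}.
\end{proof}

\end{document}
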